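# SHORT PROOFS OF DENSITY LOWER BOUNDS UNDER LOCAL ELLIPTICITY

Claude

*Autonomous unpublished manuscript*

Bally bounded from below the density $p_T(x_0,y)$ of a diffusion which is elliptic only along a curve from $x_0$ to $y$. We derive his bound from Itô's formula, applied to a difference of two Gaussian kernels. The estimate uses only Lipschitz coefficients, and four of the five parameters in the original bound disappear.

We also prove his general theorem on elliptic evolution sequences. There, a contraction in finite dimension replaces integration by parts on the Wiener space.

**1. Introduction.** Gaussian lower bounds for a density are usually obtained in two stages: one proves an estimate in short time and then repeats it along a chain of points (see [9]). Kohatsu-Higa [11] carried out this program for uniformly elliptic Wiener functionals. Bally [2] showed that ellipticity near a deterministic curve is enough. His main result has an abstract form, for evolution sequences ([2], Theorem 15), and a concrete form, for diffusions ([2], Theorem 24). We prove both.

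The difficulty lies in the short-time estimate. In [2] it comes from $q+1$ localized integrations by parts, $q$ being the dimension. This calls for Meyer's inequalities, Sobolev bounds for the inverse Malliavin matrix and, for diffusions, bounds for $q+2$ Malliavin derivatives of a remainder. Bally and Caramellino [3] later reduced the number of derivatives to two, by means of integration by parts and estimates for the Riesz transform. They combine this with the tube estimates of [5]. For uniformly elliptic diffusions with bounded coefficients one may instead sum the parametrix series, as Choulli and Metafune [8] do. Our estimates use none of these tools.

In the abstract setting, one has to study $Z+R$, where $Z$ is a Gaussian vector and $R$ is small. We freeze all the noise independent of $Z$. With probability at least $1/2$, the remainder is then a contraction as a function of $Z$, and it only remains to compare two volumes. This is done in Section 2 and applied to Itô processes in Section 3. Local inversion in finitely many directions is familiar from the positivity criteria of Ben Arous and Léandre [6] and of Aida, Kusuoka and Stroock [1]; see also [4] for a quantitative use. Here Morrey's inequality makes it available under Bally's hypotheses.

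For diffusions, we subtract a slightly wider Gaussian from the heat kernel. The difference is a subsolution inside a ball and is nonpositive on its boundary, so it gives the short-time estimate and the localization at once. Correcting a frozen-coefficient kernel into a barrier is a classical device for elliptic equations [10, 13], and heat kernels are bounded by subsolutions in [7]. The proof is in Section 4, which can be read on its own.

To state the outcome, let $dX_t=\sigma(X_t)\,dB_t+b(X_t)\,dt$, and let the skeleton $dx_t=\sigma(x_t)\phi_t\,dt$ join $x_0$ to $y$ in time $T$. Then

$$p_T(x_0,y)\ge\frac{1}{2e^2(2\pi T)^{q/2}\sqrt{\det\sigma\sigma^*(y)}}\exp\Big(-K_q\Big(\int_0^T|\phi_t|^2dt+\bar C^4\mu^2T\Big)\Big).$$

Here $\bar C$ bounds the growth and the Lipschitz constant of the coefficients, $\mu$ measures the ellipticity along the skeleton, and $K_q$ is an explicit function of $q$.

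Throughout, $\mathbb B_r$ is the closed ball of radius $r$ about the origin of $R^q$, and $|\Lambda|$ is the volume of a Borel set $\Lambda$. The inscribed cube gives $|\mathbb B_r|\ge(2r/\sqrt q)^q$.

**2. Evolution sequences.**

2.1. *Perturbation of a Gaussian vector.* Let $W$ be an isonormal process on a separable Hilbert space. From the Malliavin calculus we need only the definition of $D^{2,2q}$ as the closure of the smooth functionals [12]. For $R\in(D^{2,2q})^q$ we put

$$[R]=\big(E\big[(|R|^2+|DR|^2+|D^2R|^2)^q\big]\big)^{1/(2q)},$$

with Hilbert–Schmidt norms on the right.

LEMMA 1. *Let $Z=(W(e_1),\dots,W(e_q))$ with $e_1,\dots,e_q$ orthonormal, and suppose that $[R]\le1/(100q^2)$. Then for every Borel set $\Lambda\subseteq\mathbb B_1$,*

$$P(Z+R\in\Lambda)\ge\frac{|\Lambda|}{4e^2(2\pi)^{q/2}}.$$

PROOF. *Step* 1. *Morrey's inequality.* Let $\|\cdot\|_*$ be the $L^{2q}$-norm for the uniform probability on $\mathbb B_2$. For a smooth vector-valued $f$ and $x,z\in\mathbb B_2$,

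$$|f(x)|\le|f(z)|+4\int_0^1|\nabla f(x+t(z-x))|\,dt.$$

We average over $z$. The map $z\mapsto x+t(z-x)$ sends $\mathbb B_2$ into itself with Jacobian $t^q$. By Hölder's inequality, the average of the integrand is therefore at most $t^{-1/2}\|\nabla f\|_*$. So $\sup_{\mathbb B_2}|f|\le\|f\|_*+8\|\nabla f\|_*$. Applying this to $\nabla f$ as well, we obtain

$$\|f\|_{C^1}:=\sup_{\mathbb B_2}\,(|f|\vee|\nabla f|)\le9\,\big\|(|f|^2+|\nabla f|^2+|\nabla^2f|^2)^{1/2}\big\|_*.\tag{1}$$

*Step* 2. *Freezing the other directions.* The $\sigma$-field $\mathcal G=\sigma(W(h):h\perp e_1,\dots,e_q)$ is independent of $Z$. A smooth functional $R$ can be written as $\psi(Z)$, where $\psi$ is a $\mathcal G$-measurable smooth function, and $|\nabla^j\psi(Z)|\le|D^jR|$ for $j=1,2$.

On $\mathbb B_2$, the density of $Z$ is at least $e^{-2}(2\pi)^{-q/2}$. So the uniform probability on $\mathbb B_2$ is at most $e^2q^{q/2}$ times the law of $Z$, and (1) gives

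$$\big(E\|\psi\|_{C^1}^{2q}\big)^{1/(2q)}\le9eq^{1/4}[R]\le25q[R].\tag{2}$$

The map $R\mapsto\psi$ is linear, so it extends by density. Thus every $R\in(D^{2,2q})^q$ equals $\psi(Z)$ on $\{Z\in\mathbb B_2\}$, for a $\mathcal G$-measurable $\psi\in C^1(\mathbb B_2)$ which satisfies (2). By Markov's inequality, the event $\{\|\psi\|_{C^1}\le1/(2q)\}$ has probability at least $1/2$.

*Step* 3. *Contraction.* On this event, $z\mapsto v-\psi(z)$ is a contraction of $\mathbb B_2$ for each $v\in\Lambda$, and so it has a fixed point. Therefore $z\mapsto z+\psi(z)$ maps

$$\Lambda'=\{z\in\mathbb B_2:z+\psi(z)\in\Lambda\}$$

onto $\Lambda$. This map has Lipschitz constant at most $1+1/(2q)$, whence $|\Lambda|\le(1+1/(2q))^q|\Lambda'|\le2|\Lambda'|$. On the same event, then,

$$P(Z+R\in\Lambda\mid\mathcal G)\ge e^{-2}(2\pi)^{-q/2}|\Lambda|/2.$$

We conclude by taking expectations. □

2.2. *Elliptic sequences.* Let $B=(B^j)_{j\ge1}$ be a Brownian motion for a filtration $(\mathcal F_t)$. We write $[R]_{t,\delta}$ for the norm above, with derivatives restricted to $[t,t+\delta]$ and with $E(\cdot\mid\mathcal F_t)$ in place of $E$.

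The increments of $B$ on $[t,t+\delta]$ define an isonormal process independent of $\mathcal F_t$. Let $R\in(D^{2,2q})^q$ be $\mathcal F_{t+\delta}$-measurable. For almost every frozen past, $R$ belongs to the space $(D^{2,2q})^q$ of this process and has norm $[R]_{t,\delta}$. This is clear for smooth functionals, and follows in general from Fubini's theorem along a subsequence of smooth approximations. So Lemma 1 applies conditionally on $\mathcal F_t$, and the $e_i$ may then be $\mathcal F_t$-measurable.

Following [2], we fix these deterministic objects:

- times $0=t_0<\dots<t_N=T$, with $\delta_k=t_k-t_{k-1}$;
- positive definite matrices $M_k$, with norms $\|x\|_k=|M_k^{-1/2}x|$;
- numbers $a_k,H_k\ge1$, with $\|x\|_k\le H_k\|x\|_{k-1}$ for $k\ge2$;
- points $x_0,\dots,x_N$, with $\|x_k-x_{k-1}\|_k\le1/4$.

We consider

$$F_0=x_0,\qquad F_k=F_{k-1}+J_k+R_k,\qquad J_k=\int_{t_{k-1}}^{t_k}h_k(s)\,dB_s.$$

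Here $h_k$ is $\mathcal F_{t_{k-1}}$-measurable and square integrable in $s$, and $R_k\in(D^{2,2q})^q$ is $\mathcal F_{t_k}$-measurable. We put $C(J_k)=\int_{t_{k-1}}^{t_k}h_kh_k^*(s)\,ds$ and

$$A_k=\{\|F_{i-1}-x_i\|_i<1/2,\ i=1,\dots,k\}\in\mathcal F_{t_{k-1}}.$$

DEFINITION 2. The sequence is *elliptic* if, on each $A_k$,

$$M_k\le C(J_k)\le a_kM_k,\qquad[M_k^{-1/2}R_k]_{t_{k-1},\delta_k}\le1/(100q^2).\tag{3}$$

REMARK 3. In place of the second condition, Definition 10 of [2] requires

$$\|M_k^{-1/2}R_k\|_{t_{k-1},\delta_k,q+2,p_q}\le C_q^{-1}a_k^{-4(q+1)^2}.$$

This is the conditional Sobolev norm with $q+2$ derivatives and exponent $p_q\ge2^{2(q+2)}$, and $C_q\ge4^{3(q+3)^3}$. Since $[\,\cdot\,]_{t,\delta}\le\sqrt q\,\|\cdot\|_{t,\delta,q+2,p_q}$ and $C_q\ge100q^{5/2}$, that requirement implies ours.

2.3. *The main result for sequences.* We set

$$c_k=\frac1{4e^2(2\pi a_k)^{q/2}\sqrt{\det M_k}},\qquad\Theta=q\sum_{k=1}^{N-1}\ln\big(8e^2H_{k+1}\sqrt{2\pi qa_k}\big).$$

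THEOREM 4. *For an elliptic sequence, $P(F_N\in\Lambda)\ge c_Ne^{-\Theta}|\Lambda|$ for every Borel set $\Lambda\subseteq\{z:\|z-x_N\|_N\le1/2\}$. In particular, if $F_N$ has a continuous density near $x_N$, then*

$$p_{F_N}(x_N)\ge c_Ne^{-\Theta}.$$

This contains Theorem 15 of [2], where $\Theta$ is replaced by the larger number

$$Nq\theta=q\Big(N\ln(64e^2\sqrt{2\pi q})+\tfrac12\sum_{k=1}^{N-1}\ln a_k+\sum_{k=2}^N\ln H_k\Big).$$

PROOF. We work on $A_k$, conditionally on $\mathcal F_{t_{k-1}}$. With $C=C(J_k)$, we write

$$F_k=F_{k-1}+C^{1/2}(Z+R),\qquad Z=C^{-1/2}J_k,\quad R=C^{-1/2}R_k.$$

The rows of $C^{-1/2}h_k$ are orthonormal, and $|C^{-1/2}x|\le\|x\|_k$ for all $x$. So (3) allows us to use Lemma 1. If $\Lambda\subseteq\{\|z-x_k\|_k\le1/2\}$, then $C^{-1/2}(\Lambda-F_{k-1})$ lies in $\mathbb B_1$ and has volume at least $|\Lambda|(a_k^q\det M_k)^{-1/2}$. Hence

$$P(F_k\in\Lambda\mid\mathcal F_{t_{k-1}})\ge c_k|\Lambda|\qquad\text{on }A_k.\tag{4}$$

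For $k<N$ we choose $\Lambda=\{\|z-x_k\|_k<1/(4H_{k+1})\}$. Its points satisfy $\|z-x_{k+1}\|_{k+1}<1/2$, and its volume is at least $(2\sqrt qH_{k+1})^{-q}\sqrt{\det M_k}$. Therefore

$$P(A_{k+1})\ge\big(8e^2H_{k+1}\sqrt{2\pi qa_k}\big)^{-q}P(A_k).$$

Since $P(A_1)=1$, we have $P(A_N)\ge e^{-\Theta}$. It remains to apply (4) with $k=N$. □

**3. Elliptic Itô processes.** Let $X_t=x_0+\int_0^tU_s\,dB_s+\int_0^tV_s\,ds$, and suppose that the remainders

$$\Gamma_\delta(t)=X_{t+\delta}-X_t-U_t(B_{t+\delta}-B_t)$$

belong to $(D^{q+2,p_q})^q$. We fix a $C^1$ curve $x(t)$ from $x_0$ to $y$, positive definite matrices $Q_t$, positive functions $r_t,K_t$, and numbers $a\ge1$, $\nu>0$. For $0\le t<t+\delta\le T$, we assume that

$$Q_t\le U_tU_t^*\le aQ_t,\qquad\|Q_t^{-1/2}\Gamma_\delta(t)\|_{t,\delta,q+2,p_q}\le K_t\delta^{1/2+\nu}\tag{5}$$

on the event $\{|Q_t^{-1/2}(X_t-x(t))|\le r_t\}$. Let $\varpi,\gamma$ be positive measurable functions with

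$$\varpi_t\le r_t^2\wedge(C_qK_t)^{-1/\nu},\qquad\gamma_t\ge|Q_t^{-1/2}x'(t)|.$$

Finally, we suppose that for some $h>0$ and $m_Q,m_\varpi,m_\gamma\ge1$,

$$Q_s\le m_Q^2Q_t,\qquad\varpi_s\le m_\varpi\varpi_t,\qquad\gamma_s\le m_\gamma\gamma_t\qquad\text{if }|s-t|\le h.$$

COROLLARY 5. *Put $m=m_\varpi\vee m_\gamma^2$ and $\ell_t=1/h+m_\varpi/\varpi_t+16m_Q^2\gamma_t^2$. If $X_T$ has a continuous density near $y$, then*

$$p_T(x_0,y)\ge\frac{\exp\big(-q\ln(8e^2mm_Q\sqrt{2\pi qa})\int_0^T\ell_t\,dt\big)}{4e^2(2\pi Tm_Q^2a)^{q/2}\sqrt{\det Q_T}}.$$

PROOF. Let $\mathcal I=\int_0^T\ell_t\,dt$ and $N=\lceil\mathcal I\rceil$. We choose the grid so that $\int_{t_{k-1}}^{t_k}\ell_t\,dt=\mathcal I/N\le1$. The three terms of $\ell$ give, in turn,

$$\delta_k\le h,\qquad\delta_k\le\varpi_{t_{k-1}},\qquad m_Q^2\int_{t_{k-1}}^{t_k}\gamma_t^2\,dt\le1/16.$$

We take $F_k=X_{t_k}$, $R_k=\Gamma_{\delta_k}(t_{k-1})$, $x_k=x(t_k)$, $M_k=\delta_kQ_{t_{k-1}}$ and $a_k=a$. By the third inequality and Cauchy–Schwarz, $\|x_k-x_{k-1}\|_k\le1/4$. Moreover,

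$$\delta_{k-1}\ell_{t_{k-1}}/m\le\mathcal I/N\le m\delta_k\ell_{t_{k-1}},$$

so $\delta_{k-1}\le m^2\delta_k$ and we may take $H_k=mm_Q$.

On $A_k$ we have $|Q_{t_{k-1}}^{-1/2}(F_{k-1}-x_{k-1})|\le\sqrt{\delta_k}\le r_{t_{k-1}}$. So (5) is available, and it gives (3) by Remark 3. We apply Theorem 4, noting that $N-1\le\mathcal I$ and $M_N\le Tm_Q^2Q_T$. □

REMARK 6. This gives Theorem 17 of [2] in the form which its proof supports. The printed statement differs in three places, and we do not claim that version. It compares $Q_s$ and $Q_t$ in one direction only, while Steps 3 and 4 of its proof use both. Its prefactor has $m_Q$ for $m_Q^2$, the square in (16) of [2] being dropped in Step 5. Its exponent has the numerical term $\ln(8e(2\pi q)^{1/4})$, which is half the one supplied by (14) of [2].

**4. Diffusion processes.** Now $B$ is $d$-dimensional and $X$ solves

$$dX_t=\sigma(X_t)\,dB_t+b(X_t)\,dt,\qquad X_0=x_0\in R^q.$$

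Let $\sigma^i$ be the rows of $\sigma$, and let $N^2(x)=\varepsilon_0+\sum_{i=1}^q\varepsilon_i|x^i|^2$ with $\varepsilon_i\in\{0,1\}$. The hypotheses are:

(A, i) $\quad\max_i(|\sigma^i(x)|+|b^i(x)|)\le C_0N(x)$;

(A, ii) $\quad\max_i(|\sigma^i(x)-\sigma^i(x')|+|b^i(x)-b^i(x')|)\le C_0|x-x'|$;

(A, iii) $\quad\sigma,b\in C^{q+2}$, with bounded derivatives of orders $1,\dots,q+2$.

The last one serves only to ensure that a continuous density exists. We put $\bar C=C_0\vee1$ and write $\|\cdot\|$ for the operator norm. With $\lambda_*(x)$ the least eigenvalue of $\sigma\sigma^*(x)$, we set $\rho(x)=\sqrt{\lambda_*(x)}/N(x)$, and $\rho(x)=0$ if $\lambda_*(x)=0$. A control $\phi\in L^2([0,T];R^d)$ has norm $\|\phi\|_T$, and its skeleton solves $dx_t^\phi=\sigma(x_t^\phi)\phi_t\,dt$, $x_0^\phi=x_0$.

We begin with a diffusion which is close to Brownian motion in a fixed ball. Set

$$g(t,z)=t^{-q/2}e^{-|z|^2/(2t)},\qquad\epsilon=\frac1{256q^{5/2}},\qquad\kappa=\frac1{2e^2(33q)^q}.$$

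LEMMA 7. *Let $dY_t=\tilde\sigma(Y_t)\,dB_t+\tilde b(Y_t)\,dt$ have Lipschitz coefficients and start at a point of $\mathbb B_2$. Suppose that*

$$\|\tilde\sigma\tilde\sigma^*(z)-I\|\le\epsilon|z|,\qquad|\tilde b(z)|\le\epsilon\qquad\text{for }|z|\le8\sqrt q.\tag{6}$$

*Then*

$$\liminf_{s\downarrow0}Eg(s,Y_1)\ge\frac1{2e^2}\qquad\text{and}\qquad P(|Y_1|\le1)\ge\kappa.$$

PROOF. *Step* 1. *A subsolution.* With $\xi=|z|^2/t$ and $c=1-1/(2q)$, we define

$$w=\sqrt t\,e^{\xi/(4q)}g=t^{(1-q)/2}e^{-c\xi/2},\qquad u=g-\frac w8.$$

We have $(\frac12\Delta-\partial_t)g=0$. Since $c(1-c)\ge1/(4q)$,

$$\Big(\frac12\Delta-\partial_t\Big)w=-\Big(\frac12+c(1-c)\xi\Big)\frac w{2t}\le-\frac{(1+\xi)w}{8qt}.\tag{7}$$

Moreover,

$$|z|\,g=\sqrt\xi\,e^{-\xi/(4q)}w\le\sqrt q\,w.\tag{8}$$

In particular, $u\le0$ when $|z|=8\sqrt q$.

Let $L$ be the generator of $Y$, and let $|z|\le8\sqrt q$. We have $\nabla w=-czw/t$ and $\nabla^2w=(c^2zz^*/t-cI)w/t$, and the same formulas hold for $g$ with $1$ in place of $c$. So, for $f=g$ and for $f=w$, (6) gives

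$$\Big|\Big(L-\frac12\Delta\Big)f\Big|\le\epsilon|z|\Big(\frac{\xi+q}2+1\Big)\frac ft\le2q\epsilon\,\frac{1+\xi}t\,|z|f.$$

By (8), $|z|(g+w/8)\le2\sqrt q\,w$. Together with (7), this yields

$$(L-\partial_t)u\ge\Big(\frac1{64q}-4q^{3/2}\epsilon\Big)\frac{(1+\xi)w}t=0.$$

*Step* 2. *Itô's formula.* Fix $s\in(0,1]$, and let $\tau$ be the first time at which $|Y|=8\sqrt q$. By Step 1, the process $u(1+s-t,Y_t)$, $0\le t\le1$, stopped at $\tau$, is a bounded submartingale. Its final value is nonpositive on $\{\tau\le1\}$. Therefore

$$Eu^+(s,Y_1)\ge u(1+s,Y_0)\ge\frac1{2e^2(1+s)^{q/2}}.\tag{9}$$

The last inequality holds because, at $(1+s,Y_0)$, one has $\xi\le4$ and $w/g\le\sqrt2e<4$. Since $u^+\le g$, the first assertion follows.

Now take $s=(32q)^{-2}$. For $|z|\ge1$, the inequality $e^x\ge x$ gives $w(s,z)/g(s,z)\ge1/(4q\sqrt s)=8$. So $u^+(s,\cdot)\le s^{-q/2}\mathbb 1_{\mathbb B_1}$. The second assertion follows from (9), because $1+1/s\le(33q)^2$. □

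THEOREM 8. *Assume* (A, i) *and* (A, ii). *Let $\mu\ge1$, and let $\phi$ be a control such that $x_T^\phi=y$ and $\rho(x_t^\phi)\ge1/\mu$ on $[0,T]$. If $X_T$ has a continuous density near $y$, then*

$$p_T(x_0,y)\ge\frac{\exp\big(-K_q(\|\phi\|_T^2+\bar C^4\mu^2T)\big)}{2e^2(2\pi T)^{q/2}\sqrt{\det\sigma\sigma^*(y)}},\qquad K_q=2^{20}q^7\ln\frac1\kappa.\tag{10}$$

PROOF. We use $n$ time steps of the same length $\delta=T/n$, where

$$n=\big\lceil9\|\phi\|_T^2+9\epsilon^{-2}q^2\bar C^4\mu^2T\big\rceil.$$

Then $\beta:=q\bar C^2\mu\sqrt\delta\le\epsilon/3$. We cut the skeleton at times $0=s_0\le\dots\le s_n=T$ chosen so that

$$\int_{s_{k-1}}^{s_k}|\phi_t|\,dt=\frac1n\int_0^T|\phi_t|\,dt\le\frac{\sqrt T\|\phi\|_T}n\le\frac{\sqrt\delta}3.\tag{11}$$

We put

$$v_k=x^\phi_{s_k},\qquad S_k=(\sigma\sigma^*(v_k))^{1/2},\qquad\Psi_k(z)=v_k+\sqrt\delta S_kz,\qquad\mathcal E_k=\Psi_k(\mathbb B_1).$$

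*Step* 1. *Rescaling.* Whatever the starting point of $X$, the process $\Psi_k^{-1}(X_{\delta t})$ is a diffusion with coefficients

$$\tilde\sigma(z)=S_k^{-1}\sigma(\Psi_k(z)),\qquad\tilde b(z)=\sqrt\delta S_k^{-1}b(\Psi_k(z)),$$

and $\tilde\sigma\tilde\sigma^*(0)=I$. Both $\|S_k\|$ and $|b(v_k)|$ are at most $\sqrt qC_0N(v_k)$, while $\|S_k^{-1}\|\le\mu/N(v_k)$. Since $\sigma$ and $b$ have Lipschitz constant at most $\sqrt qC_0$,

$$\|\tilde\sigma(z)-\tilde\sigma(0)\|\le\beta|z|,\qquad|\tilde b(z)|\le\beta+\beta^2|z|.$$

For $|z|\le8\sqrt q$ we have $\beta|z|\le1/2$, and so

$$\|\tilde\sigma(z)\|\le3/2,\qquad\|\tilde\sigma\tilde\sigma^*(z)-I\|\le3\beta|z|,\qquad|\tilde b(z)|\le3\beta.$$

Thus (6) holds.

*Step* 2. *Consecutive ellipsoids.* The curve $z_t=\Psi_k^{-1}(x_t^\phi)$ satisfies $z_t'=\delta^{-1/2}\tilde\sigma(z_t)\phi_t$ and $z_{s_k}=0$. We follow it backward from $s_k$ to $s_{k-1}$. As long as it stays in $\mathbb B_1$, (11) gives $|z_t|\le\frac32\cdot\frac13=\frac12$. So it cannot leave $\mathbb B_1$, and $|z_{s_{k-1}}|\le1/2$.

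The matrices $S_{k-1}$ and $\sigma(v_{k-1})$ map the unit balls of $R^q$ and $R^d$ onto the same ellipsoid. Consequently,

$$\Psi_k^{-1}(\mathcal E_{k-1})=\{z_{s_{k-1}}+\tilde\sigma(z_{s_{k-1}})\zeta:\zeta\in R^d,\ |\zeta|\le1\}\subseteq\mathbb B_2.$$

*Step* 3. *The chain.* By Steps 1 and 2, Lemma 7 applies to $\Psi_k^{-1}(X_{\delta t})$ whenever $X$ starts in $\mathcal E_{k-1}$. Since $x_0\in\mathcal E_0$, its second assertion and the Markov property give $P(X_{(n-1)\delta}\in\mathcal E_{n-1})\ge\kappa^{n-1}$. For the last time step, we use its first assertion and Fatou's lemma:

$$\liminf_{s\downarrow0}Eg(s,\Psi_n^{-1}(X_T))\ge\frac{\kappa^{n-1}}{2e^2}.$$

The functions $(2\pi)^{-q/2}g(s,\cdot)$ form an approximate identity, and they tend to zero uniformly away from the origin. So the left-hand side equals $(2\pi\delta)^{q/2}\sqrt{\det\sigma\sigma^*(y)}\,p_T(x_0,y)$. Finally, $\delta\le T$ and $n-1\le2^{20}q^7(\|\phi\|_T^2+\bar C^4\mu^2T)$. □

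We now recover Theorem 24 of [2]. Let $\theta=(\mu,\chi,\nu,\eta,h)$ with $\mu,\nu,\eta\ge1$ and $\chi,h>0$. Bally's distance $d_\theta(x_0,y)$ is the infimum of $\|\phi\|_T$ over those controls in Theorem 8 which also satisfy

$$\sqrt{\lambda_*(x_t^\phi)}\ge1/\chi,\qquad|\phi_t|\le\nu,\qquad|\phi_t|\le\eta|\phi_s|\quad\text{for }|s-t|\le h.$$

His constant is $K_{\rm diff}=C_0^6C^2$, where $C$ is a sufficiently large constant depending on $C_0$ and $q$. For us, any $K_{\rm diff}\ge\bar C^4$ will do.

THEOREM 9. *Assume* (A, i)–(A, iii) *and $d_\theta(x_0,y)<\infty$. Then $X_T$ has a continuous density, and*

$$\begin{aligned}p_T(x_0,y)\ge{}&\frac1{4e^2(6\mu\sqrt q\pi T)^{q/2}\sqrt{\det\sigma\sigma^*(y)}}\\&\times\exp\Big(-K_q(1+\ln(C_0\mu\eta))\\&\qquad\times\Big(C_0^4\mu^4d_\theta^2(x_0,y)+T\Big(\mu^4\vee(\mu+\chi)^2K_{\rm diff}+\frac1h+2C_0\nu\sqrt q\Big)\Big)\Big).\end{aligned}$$

PROOF. Since $\sigma\sigma^*(x_0)>0$, a continuous density exists. This standard fact is taken for granted in [2], and we recall the reason in the Appendix. Optimizing over $\phi$, we obtain (10) with $d_\theta(x_0,y)$ in place of $\|\phi\|_T$.

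Now $\lambda_*\le|\sigma^1|^2\le C_0^2N^2$, so $C_0\mu\ge1$. Also $(\mu+\chi)^2K_{\rm diff}\ge\bar C^4\mu^2$. Hence both the prefactor and the exponential above are at most their counterparts in (10). □

## APPENDIX

The existence of a continuous density in Theorem 9 follows from two published results. Neither is used in the lower bounds.

(a) If $F\in\bigcap_p(D^{2,p})^q$ and the determinant of its Malliavin matrix has negative moments of all orders, then $F$ has a continuous density ([3], Lemma 2.1, with $U=1$).

(b) Under (A, i)–(A, iii), $X_T\in\bigcap_p(D^{2,p})^q$, and its Malliavin matrix is

$$\int_0^TJ_TJ_s^{-1}\sigma\sigma^*(X_s)(J_TJ_s^{-1})^*\,ds.$$

Here $J$ is the Jacobian of the flow, and $G=\sup_{s\le T}(\|J_s\|\vee\|J_s^{-1}\|)$ has moments of all orders ([12], Sections 2.2 and 2.3).

Choose a ball about $x_0$ on which $\sigma\sigma^*\ge\lambda I$ with $\lambda>0$, and let $\tau$ be the exit time of $X$ from it. The matrix in (b) is at least $\lambda(\tau\wedge T)G^{-4}I$. Burkholder's inequality gives $P(\tau\le t)=O(t^p)$ as $t\to0$, for every $p$. So $\tau\wedge T$ has negative moments of all orders, and (a) applies.
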